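\documentclass{lmcs}

\keywords{dynamic logic, coalgebra, many-valued logic, strong completeness, compactness}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\NMH}{\mathcal{H}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\LDyn}{\mathcal{L}^{\mathsf{Dyn}}}
\newcommand{\FLew}{\mathsf{FL}_{\mathrm{ew}}}
\newcommand{\Formu}{\mathsf{Form}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\sem}[1]{[\![{#1}]\!]}
\newcommand{\diam}[1]{\langle {#1} \rangle}

\begin{document}

\title[Strong completeness via compactness]{Many-valued coalgebraic dynamic logics:\\ A short proof of strong completeness via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Poiger state that, over a finite algebra $\A$ of truth-degrees, one-step completeness of a coalgebraic modal logic yields a quasi-canonical model, and hence strong completeness, for its extension by reducible operations and tests. We give a short proof based on the finite intersection property. For general $\A$ the statement needs a correction: the original argument applies one-step completeness to partially defined maps, and we show by a five-valued counterexample that the theorem is false if completeness is assumed only for total ones. We prove the corrected theorem for every finite $\A$. We also prove the uncorrected one for semi-primal algebras, such as the two-element and the finite \L ukasiewicz chains, and for finite chains with truth-constants.
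\end{abstract}

\maketitle

\section*{Introduction}

\emph{Coalgebraic dynamic logic} \cite{HKL14} treats the programs of PDL and the games of game logic as coalgebras for a functor $\F$, and their constructors as operations on such coalgebras. Hansen and Poiger \cite{HP,HP25} extend this setting to truth-degrees in an $\FLew$-algebra $\A$. Their completeness theorem \cite[Theorem~5.8]{HP} concerns finite $\A$ and reducible operations and tests. It asserts that a quasi-canonical model exists if the modalities are separating on finite sets, $\F$ weakly preserves certain inverse limits, and the underlying modal logic is strongly one-step complete over finite sets.

Their proof stratifies formulas by variables, actions, modalities, depth and number of connectives. It chooses a one-step witness at each stage and argues that the witnesses form a coherent sequence. A second theorem \cite[Theorem~5.6]{HP}, proved by mutual induction on formulas and actions, passes from atomic to arbitrary actions. We need neither the stratification, nor coherent witnesses, nor the mutual induction. The requirements on the successor structure of a state are closed conditions on a compact space, so it is enough to meet finitely many at a time. Interpreting tests syntactically then lets us treat actions first and formulas afterwards.

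One point about the statement has to be made at the outset: \emph{as printed, it is false for some finite $\A$}. One-step completeness is defined in \cite{HP} for maps given on \emph{all} predicates over a finite set, but it is applied to maps given only on the \emph{definable} ones. We call the property needed for this step \emph{hereditary} one-step completeness. In this paper, we
(i) prove the theorem for every finite $\A$ with the hypothesis in this form (Theorem~\ref{thm:main}), by an argument which also determines exactly when the printed hypotheses suffice (Remark~\ref{rem:sharp});
(ii) refute the printed version (Proposition~\ref{prop:counter});
(iii) prove the printed version when $\A$ is semi-primal or a chain with truth-constants (Proposition~\ref{prop:printed}).
The whole proof of (i) is in Section~\ref{sec:proof}. It uses no result of \cite{HP} and nothing from Section~\ref{sec:hypothesis}.

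\textbf{Related work.}
The framework and the notion of reducibility are those of \cite{HP}, which builds on \cite{HKL14}. Presenting the canonical carrier as an inverse limit of finite sets, and lifting along weak preservation, is the method of Schr\"oder and Pattinson \cite{SP09} in the two-valued case, and earlier of Kurz and Rosick\'y \cite{KR12} for functors preserving finite sets. That strong one-step completeness entails a one-step form of compactness is known for two values, see \cite[Section~3]{LPSS18}. Non-modal homomorphisms come from \cite{BEGR11}. The many-valued one-step completeness theorems of \cite{LL23,KPT24} concern semi-primal algebras, so they are not affected by our counterexample.

\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite{HP}. Only Definition~\ref{def:onestep}(2) is new.

\subsection{Syntax and semantics}

Fix a non-trivial finite \emph{$\FLew$-algebra} $\A$, that is, a bounded lattice with a commutative monoid operation $\odot$ with unit $1$ and residuum $\to$. Countably many further operations are allowed. All operations act pointwise on $A^X$. Note that $x \leftrightarrow y = (x\to y)\wedge(y\to x)$ equals $1$ exactly when $x=y$.

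Fix also a $\mathsf{Set}$-endofunctor $\F$ and a countable set $\Lambda$ of \emph{predicate liftings}. These are families of maps $\lambda_X\colon (A^X)^k\to A^{\F X}$ satisfying
\begin{equation}\label{eq:nat}
\lambda_X(\vec\sigma\circ f)=\lambda_Y(\vec\sigma)\circ \F f
\qquad\text{for } f\colon X\to Y \text{ and } \vec\sigma\in (A^Y)^k.
\end{equation}
We call $\Lambda$ \emph{separating on finite sets} if, for finite $X$, each $t\in\F X$ is determined by the values $\lambda_X(\vec\sigma)(t)$. We call $\F$ \emph{weakly preserving} if the canonical map $\F(\varprojlim X_n)\to\varprojlim\F X_n$ is onto for every chain $X_1\leftarrow X_2\leftarrow\cdots$ of surjections between finite sets.

An \emph{operation} $O$ turns a tuple of coalgebras $X\to\F X$ into one such coalgebra, and a \emph{test} turns a predicate in $A^X$ into one. Given finitely many operations and tests, countably many atomic actions $a_0$ and a countably infinite set of variables $p$, \emph{formulas} and \emph{actions} are generated by
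\[
\varphi ::= p \mid o(\vec\varphi)\mid \diam{a}^\lambda\vec\varphi,
\qquad\qquad
a ::= a_0\mid O(\vec a)\mid \test(\varphi),
\]
where $o$ is an operation of $\A$. The set $\Formu$ of formulas is countable.

A \emph{model} has a set $X$ of states, a coalgebra $\gamma_a\colon X\to\F X$ for each action, and a predicate $\sem{p}\in A^X$ for each variable. Connectives are interpreted pointwise, and $\sem{\diam{a}^\lambda\vec\varphi}=\lambda_X(\sem{\vec\varphi})\circ\gamma_a$. The model is \emph{standard} if $\gamma_{O(\vec a)}=O(\gamma_{\vec a})$ and $\gamma_{\test(\varphi)}=\test(\sem{\varphi})$. A formula is \emph{true} at a state if its value there is $1$. We write $\Gamma\models\varphi$ if $\varphi$ is true at each state of a standard model at which all of $\Gamma$ is true.

A \emph{template} $\tau$ is a term built from the operations of $\A$ and symbols $\diam{j}^\lambda$. Reading $\diam{j}^\lambda$ as $\diam{a_j}^\lambda$ gives a formula $\tau[\vec a,\vec\varphi]$. Reading it as the operation $\lambda_X(-)\circ\gamma_j$ on $A^X$ gives a predicate $\tau[\vec\gamma,\vec\sigma]$. Throughout, all operations and tests are \emph{reducible}: for each $O$ and $\lambda$ there is a template $\tau$, and for each test and $\lambda$ an $\A$-term $\tau'$, such that always
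\begin{equation}\label{eq:red}
\lambda_X(\vec\sigma)\circ O(\vec\gamma)=\tau[\vec\gamma,\vec\sigma],
\qquad\qquad
\lambda_X(\vec\sigma)\circ\test(\rho)=\tau'(\rho,\vec\sigma).
\end{equation}
The corresponding \emph{reduction axioms} are $\diam{O(\vec a)}^\lambda\vec\psi\leftrightarrow\tau[\vec a,\vec\psi]$ and $\diam{\test(\chi)}^\lambda\vec\psi\leftrightarrow\tau'(\chi,\vec\psi)$.

\subsection{Non-modal homomorphisms}

\emph{Modal formulas} use operators $\heartsuit^\lambda$ without actions and are interpreted over a single coalgebra. An \emph{$a$-instance} of a modal formula is obtained by reading $\heartsuit^\lambda$ as $\diam{a}^\lambda$ and substituting members of $\Formu$ for the variables.

Let $\Log$ be a sound Hilbert system for modal formulas: its axiom schemes are valid, and its rules preserve truth at all states of a model. As usual, the rules include propositional consequence in $\A$ and \emph{congruence}, which infers $\heartsuit^\lambda\vec\varphi\leftrightarrow\heartsuit^\lambda\vec\psi$ from the formulas $\varphi_i\leftrightarrow\psi_i$. Let $\LDyn\subseteq\Formu$ be generated by the reduction axioms and the $a$-instances of the axioms and rules of $\Log$, for all actions $a$.

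A \emph{non-modal homomorphism} is a map $h\colon\Formu\to A$ that preserves the operations of $\A$ and sends $\LDyn$ to $1$. Let $\NMH$ be the set of these maps, and define $\ev_\varphi\in A^\NMH$ by $\ev_\varphi(h)=h(\varphi)$. We write $\Gamma\vdash\varphi$ if every $h\in\NMH$ sending $\Gamma$ to $1$ sends $\varphi$ to $1$. The definitions give the following.
\begin{itemize}
\item[(H1)] The map $\varphi\mapsto\ev_\varphi$ preserves the operations of $\A$, and it sends each $a$-instance of a theorem of $\Log$ to the constant $1$.
\item[(H2)] If $\ev_{\vec\varphi}=\ev_{\vec\psi}$, then $\ev_{\diam{a}^\lambda\vec\varphi}=\ev_{\diam{a}^\lambda\vec\psi}$.
\item[(H3)] The two sides of a reduction axiom have the same image under $\ev$.
\end{itemize}
For (H2), each $\varphi_i\leftrightarrow\psi_i$ is a propositional consequence of $\LDyn$, so congruence applies.\footnote{These two rules are left implicit in \cite{HP}. Property (H2) is needed for the maps in the proof given there to be well defined, and it holds whenever a quasi-canonical model exists.}

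By soundness of $\Log$ and by \eqref{eq:red}, all of $\LDyn$ is true throughout every standard model. Hence, for each state $x$ of such a model, the map $\varphi\mapsto\sem{\varphi}(x)$ lies in $\NMH$. In particular, $\Gamma\vdash\varphi$ implies $\Gamma\models\varphi$.

\begin{defi}[\textsf{Quasi-canonical models}]
A model with state set $\NMH$ is \emph{quasi-canonical} if $\sem{\varphi}=\ev_\varphi$ for every $\varphi\in\Formu$.
\end{defi}

\subsection{One-step completeness}

A \emph{rank-1 formula} is an $\A$-term in formulas $\heartsuit^\lambda\vec\varphi$ with $\vec\varphi$ modality-free. For a subalgebra $D$ of $\A^X$, let $\Lambda(D)$ be the set of formal expressions $\heartsuit^\lambda\vec\sigma$ with $\vec\sigma$ from $D$. Assigning elements of $D$ to the variables of a rank-1 formula produces an $\A$-term over $\Lambda(D)$, an \emph{instance over $D$}.

A map $H\colon\Lambda(D)\to A$ is a \emph{rank-1 homomorphism} if it evaluates all instances over $D$ of rank-1 theorems of $\Log$ to $1$. Each $t\in\F X$ defines a map
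\[
\widehat t\colon\Lambda(A^X)\to A,\qquad \heartsuit^\lambda\vec\sigma\mapsto\lambda_X(\vec\sigma)(t).
\]
For non-empty $X$ this is a rank-1 homomorphism, by soundness for the coalgebra with constant value $t$. We say that $t$ \emph{satisfies} $H$ if $\widehat t$ extends $H$.

\begin{defi}[\textsf{One-step completeness}]\label{def:onestep}
The logic $\Log$ is
\begin{enumerate}
\item \emph{one-step complete} if, for finite $X$, every rank-1 homomorphism on $\Lambda(A^X)$ is satisfied by an element of $\F X$;
\item \emph{hereditarily one-step complete} if the same holds for $\Lambda(D)$, for every subalgebra $D$ of $\A^X$ that separates the points of $X$.
\end{enumerate}
\end{defi}

Condition (1) is `strong one-step completeness over finite sets' of \cite[Definition~5.7]{HP}. It is the case $D=A^X$ of (2).

\section{Strong completeness via compactness}\label{sec:proof}

In this section $\Lambda$ is separating on finite sets, $\F$ is weakly preserving and $\Log$ is one-step complete. We may assume $\NMH\neq\varnothing$, since otherwise the empty model is standard and quasi-canonical.

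Enumerate $\Formu$ in any way as $\varphi_1,\varphi_2,\dots$, and put
\[
\pi_n(h)=(h(\varphi_1),\dots,h(\varphi_n)),\qquad X_n=\pi_n[\NMH]\subseteq A^n.
\]
Deleting the last coordinate gives surjections $X_{n+1}\to X_n$. Their limit is $\NMH$, with projections $\pi_n$, because each requirement for membership in $\NMH$ involves only finitely many formulas. For $i\le n$, the predicate $\ev_{\varphi_i}$ is $\pi_n$ followed by the $i$-th coordinate function.

By a \emph{condition} we mean an equation $\lambda_\NMH(\ev_{\vec\psi})(\alpha)=c$, with $c\in A$, in an unknown $\alpha\in\F\NMH$.

\begin{lem}[\textsf{Compactness}]\label{lem:compact}
A set of conditions has a solution if each of its finite subsets has one.
\end{lem}

\begin{proof}
By separation and one-step completeness, $t\mapsto\widehat t$ identifies $\F X_n$ with the set of rank-1 homomorphisms on $\Lambda(A^{X_n})$. This set is closed in the power $A^{\Lambda(A^{X_n})}$ of the finite discrete space $A$, as each instance involves finitely many coordinates. So $\F X_n$ is a compact Hausdorff space on which every $\lambda_{X_n}(\vec\sigma)$ is continuous. The maps $\F X_{n+1}\to\F X_n$ are continuous by \eqref{eq:nat}, and hence $K=\varprojlim\F X_n$ is compact.

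Let $\Pi\colon\F\NMH\to K$ be the canonical map. Given a condition, write $\ev_{\vec\psi}=\vec\sigma\circ\pi_n$ for some large $n$. By \eqref{eq:nat}, $\alpha$ solves the condition exactly when $\Pi(\alpha)$ lies in the closed set $\{(t_m)_m\in K\mid\lambda_{X_n}(\vec\sigma)(t_n)=c\}$. By assumption these closed sets have the finite intersection property, so they have a common point. By weak preservation this point has the form $\Pi(\alpha)$, and $\alpha$ is a solution.
\end{proof}

For an action $a$ and $h\in\NMH$, let $E(a,h)$ consist of the conditions
\[
\lambda_\NMH(\ev_{\vec\psi})(\alpha)=h(\diam{a}^\lambda\vec\psi)\qquad\text{for all $\lambda$ and $\vec\psi$.}
\]

\begin{lem}[\textsf{Finite solvability}]\label{lem:finite}
If $\Log$ is hereditarily one-step complete, then every finite subset of $E(a,h)$ has a solution.
\end{lem}

\begin{proof}
Choose $n$ such that all arguments $\psi_i$ in the given conditions are among $\varphi_1,\dots,\varphi_n$, and put
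\[
D=\{\sigma\in A^{X_n}\mid\sigma\circ\pi_n=\ev_\psi\text{ for some }\psi\in\Formu\}.
\]
This is a subalgebra, and it separates points because it contains the coordinate functions. Define $H(\heartsuit^\lambda\vec\sigma)=h(\diam{a}^\lambda\vec\psi)$ whenever $\vec\sigma\circ\pi_n=\ev_{\vec\psi}$, which is unambiguous by (H2). The value under $H$ of an instance over $D$ of a rank-1 formula is the value under $h$ of an $a$-instance of that formula. So $H$ is a rank-1 homomorphism by (H1), and some $t\in\F X_n$ satisfies it. Take a section $s$ of the surjection $\pi_n\colon\NMH\to X_n$ and put $\alpha=\F s(t)$. Then $\F\pi_n(\alpha)=t$, so $\alpha$ is a solution by \eqref{eq:nat}.
\end{proof}

\begin{thm}[\textsf{Strong completeness}]\label{thm:main}
Let $\A$ be finite, $\Lambda$ separating on finite sets, $\F$ weakly preserving and $\Log$ hereditarily one-step complete. Then $\LDyn$ has a standard quasi-canonical model, and $\Gamma\vdash\varphi$ holds if and only if $\Gamma\models\varphi$.
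\end{thm}

\begin{proof}
For atomic $a$, use the two lemmas to choose a solution $\zeta_a(h)$ of $E(a,h)$ for each $h$. Put $\zeta_{\test(\chi)}=\test(\ev_\chi)$ and $\zeta_{O(\vec a)}=O(\zeta_{\vec a})$. We claim that every action $a$ satisfies
\begin{equation}\label{eq:coh}
\ev_{\diam{a}^\lambda\vec\psi}=\lambda_\NMH(\ev_{\vec\psi})\circ\zeta_a\qquad\text{for all $\lambda$ and $\vec\psi$.}
\end{equation}
For atomic $a$ this is the choice of $\zeta_a$. For $a=\test(\chi)$ both sides equal $\tau'(\ev_\chi,\ev_{\vec\psi})$, the left by (H3) and (H1), the right by \eqref{eq:red}. Now let $a=O(a_1,\dots,a_n)$, with \eqref{eq:coh} known for each $a_j$. Then $\ev$ is a homomorphism for all the operations from which templates are built, so it commutes with the template $\tau$ for $O$ and $\lambda$. With (H3) and \eqref{eq:red} we get
\[
\ev_{\diam{a}^\lambda\vec\psi}=\ev_{\tau[\vec a,\vec\psi]}=\tau[\zeta_{\vec a},\ev_{\vec\psi}]=\lambda_\NMH(\ev_{\vec\psi})\circ\zeta_a .
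\]
The claim follows by induction on $a$.

Set $\sem{p}=\ev_p$. By (H1) and \eqref{eq:coh}, $\ev$ obeys the recursion that defines $\sem{\cdot}$, so $\sem{\varphi}=\ev_\varphi$ for all $\varphi$. In particular $\zeta_{\test(\chi)}=\test(\sem{\chi})$, so the model is standard. Finally, if $h\in\NMH$ witnesses $\Gamma\nvdash\varphi$, then the state $h$ of this model witnesses $\Gamma\not\models\varphi$. The converse is soundness.
\end{proof}

\begin{rem}[\textsf{The exact criterion}]\label{rem:sharp}
Heredity is used only in Lemma~\ref{lem:finite}. Conversely, in any quasi-canonical model $\zeta$ the element $\zeta_a(h)$ solves $E(a,h)$. Thus, under the hypotheses printed in \cite[Theorem~5.8]{HP}, a quasi-canonical model exists if and only if all finite subsets of the sets $E(a,h)$ with $a$ atomic are solvable, and it can then be chosen standard.

The argument in \cite{HP} obtains its finite witnesses by applying Definition~\ref{def:onestep}(1) to maps given only on definable predicates. It then deduces from separation that the witnesses are coherent, although they too are prescribed only on definable predicates. Heredity justifies the first step, and Lemma~\ref{lem:compact} makes the second unnecessary. \hfill $\blacksquare$
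\end{rem}

\section{The one-step hypothesis}\label{sec:hypothesis}

We now show that heredity cannot be dropped in general (Subsection~\ref{sub:counter}), but that it can be dropped for the most familiar algebras (Subsection~\ref{sub:printed}). Here we also take into account the standing assumption of \cite[Section~5]{HP} that $\Log$ is sound and strongly complete for modal formulas.

\subsection{A counterexample}\label{sub:counter}

\begin{prop}\label{prop:counter}
There are a five-element $\FLew$-chain $\A$, a weakly preserving functor $\F$, a separating set $\Lambda$ and a sound, strongly complete and one-step complete logic $\Log$ such that $\LDyn$ has no quasi-canonical model and is not even weakly complete.
\end{prop}

\begin{proof}
Let $\A$ be the chain $0<u<v<w<1$ with $x\odot y=0$ whenever $x,y<1$. Then $x\to y$ is $1$ if $x\le y$, is $y$ if $x=1$, and is $w$ otherwise. So $B=\{0,u,w,1\}$ is a subalgebra, and the map $e\colon B\to A$ that sends $u$ to $v$ and fixes the other elements is an embedding. The term $\Delta x=x\odot x$ is the characteristic function of $\{1\}$. Hence $\Delta(x\to y)$ is the classical truth value of $x\le y$, and any Boolean combination of comparisons between formulas is expressed by a formula.

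Let $\F X=\{u,v\}\times X$, so that each state has a label and a successor. Let $\Lambda$ consist of three unary liftings, whose modalities we denote by the same letters:
\[
\mathsf N(\sigma)(i,x)=\sigma(x),\qquad
\mathsf K(\sigma)(i,x)=i,\qquad
\mathsf I(\sigma)(i,x)=\begin{cases}0&\text{if } i=u,\\ 1&\text{if } i=v.\end{cases}
\]
Clearly $\Lambda$ is separating and $\F$ preserves limits of chains. Let $\Log$ have all valid modal formulas as axioms. Besides the two basic rules, it may have any sound ones.

\emph{$\Log$ is strongly complete.} The values of formulas at a state depend only on the labels and valuations along the path from that state. These sequences form a compact product of finite sets, and each formula depends on finitely many coordinates. So if $\Gamma$ entails $\varphi$, then some finite $\Gamma_0\subseteq\Gamma$ does, and $\Delta(\bigwedge\Gamma_0)\to\varphi$ is an axiom.

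\emph{$\Log$ is one-step complete.} Let $H$ be a rank-1 homomorphism on $\Lambda(A^X)$, with $X$ finite. The axioms $\mathsf N\,o(\vec p)\leftrightarrow o(\mathsf N\vec p)$ show that $g(\sigma)=H(\mathsf N\sigma)$ is a homomorphism $\A^X\to\A$. On constant predicates, $g$ is an endomorphism of $\A$. It preserves $\Delta(x\to y)$, so it is strictly increasing and therefore the identity. The characteristic functions $1_x$ of the points of $X$ have join $1$, so $g(1_x)=1$ for some $x$. For this $x$ and all $\sigma$,
\[
g(\sigma)=g(\sigma\wedge 1_x)=g(\sigma(x)\wedge 1_x)=\sigma(x).
\]
Next, the following is expressed by a valid rank-1 formula:
\begin{gather*}
\text{if }\ 0<\mathsf Np_1<\mathsf Np_2<\mathsf Np_3<1,\ \text{ then}\\
(\mathsf Kp_4=\mathsf Np_1\text{ and }\mathsf Ip_5=0)\ \text{ or }\ (\mathsf Kp_4=\mathsf Np_2\text{ and }\mathsf Ip_5=1).
\end{gather*}
Assigning the constant predicates $u,v,w$ to $p_1,p_2,p_3$ shows that $(H(\mathsf K\sigma),H(\mathsf I\sigma'))$ is $(u,0)$ or $(v,1)$ for all $\sigma,\sigma'$. As each component determines the other, the pair does not depend on $\sigma,\sigma'$. So $(u,x)$ or $(v,x)$ satisfies $H$.

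\emph{$\LDyn$ is incomplete.} Take two atomic actions $a,b$ and no operations or tests. Write $\mathsf N_c,\mathsf K_c,\mathsf I_c$ for the modalities of $c\in\{a,b\}$. Let $h\colon\Formu\to B$ preserve the connectives and satisfy
\[
h(p)=0,\quad h(\mathsf N_c\varphi)=h(\varphi),\quad h(\mathsf K_c\varphi)=u,\quad h(\mathsf I_a\varphi)=0,\quad h(\mathsf I_b\varphi)=1 .
\]
Consider an instance of a modal formula in which $\psi_p$ is substituted for $p$. If it is an $a$-instance, $h$ gives it the value of that modal formula in the one-state model with label $u$ and valuation $p\mapsto h(\psi_p)$. If it is a $b$-instance, $e\circ h$ gives it the value in the one-state model with label $v$ and valuation $p\mapsto e(h(\psi_p))$. Since $e(y)=1$ only for $y=1$, the set $h^{-1}(1)$ contains all instances of the axioms and is closed under all instances of sound rules. Thus $h\in\NMH$. However, $h$ sends
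\[
\Delta(\mathsf K_a\top\leftrightarrow\mathsf K_b\top)\to(\mathsf I_a\top\leftrightarrow\mathsf I_b\top)
\]
to $0$. This formula is true at every state of every model, because the value of $\mathsf I$ is a function of the label. So it is valid but not derivable, and no model on $\NMH$ is quasi-canonical.
\end{proof}

\subsection{Algebras for which heredity is not needed}\label{sub:printed}

Recall that $\A$ is \emph{primal} if every function $A^m\to A$ is a term function, and \emph{semi-primal} if this holds for every function that preserves all subalgebras. In a semi-primal $\FLew$-algebra, all functions with values in $\{0,1\}$ are therefore term functions.

The proof below uses a retraction onto the set of possible values, as in projective unification \cite{Ghi99}. Its last step is a case of the polynomial interpolation of compatible functions on residuated lattices \cite{CMS08}. We verify both directly.

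\begin{prop}\label{prop:printed}
In each of the following cases, Theorem~\ref{thm:main} remains true if $\Log$ is merely one-step complete.
\begin{enumerate}
\item $\A$ is primal.
\item $\Log$ proves all valid modal formulas, and $\A$ is semi-primal or a chain with a constant for each element.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\sigma_1,\dots,\sigma_m$ separate the points of $X$, then every predicate on $X$ is a function of them, and hence a term in them. So $D=A^X$ is the only case of Definition~\ref{def:onestep}(2).

(2) By Remark~\ref{rem:sharp}, it suffices to solve finitely many conditions from $E(a,h)$. Let their arguments be among $\varphi_1,\dots,\varphi_n$, and write $X=X_n$. For a modal formula $\eta$, let $\eta^a$ be its $a$-instance with $\varphi_i$ substituted for $p_i$, for $i\le n$. Suppose that we have modal formulas $\theta_1,\dots,\theta_n$ such that
\begin{itemize}
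\item[(a)] in every model, the tuple $\sem{\vec\theta}$ takes its values in $X$;
\item[(b)] $\ev_{\theta_i^a}=\ev_{\varphi_i}$ for all $i\le n$.
\end{itemize}
To the condition given by $\lambda$ and $(\varphi_{i_1},\dots,\varphi_{i_k})$ associate the formula $\heartsuit^\lambda(\theta_{i_1},\dots,\theta_{i_k})$. Let $\vec\eta$ list these formulas, and let $\vec c$ list the right-hand sides of the conditions. There is a term $f$ with $f(\vec z)=1$ exactly when $\vec z\ne\vec c$. This is immediate in the semi-primal case, and for a chain with constants we take $\bigvee_{\vec d\ne\vec c}\bigwedge_j(z_j\leftrightarrow d_j)$.

By (b) and (H2), $h$ sends $f(\vec\eta)^a$ to $f(\vec c)\neq1$. So $f(\vec\eta)$ is not a theorem of $\Log$, and hence not valid. Thus $\vec\eta$ has value $\vec c$ at a state $y$ of some model with coalgebra $\gamma$. Let $s$ be a section of $\pi_n$. By (a) the map $m=s\circ\sem{\vec\theta}$ is defined, and $\ev_{\varphi_i}\circ m=\sem{\theta_i}$. By \eqref{eq:nat}, $\F m(\gamma(y))$ solves the conditions. It remains to find $\vec\theta$.

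\emph{Semi-primal algebras.} Consider the standard models in which all atomic actions denote the same coalgebra. By \eqref{eq:red} and induction on formulas and actions, each $\varphi_i$ is equivalent on these models to a modal formula $\rho_i$. By soundness, $\sem{\vec\rho}$ always takes its values in $X$. With $\chi_X$ a term for the characteristic function of $X\subseteq A^n$, the formulas
\[
\theta_i=(\chi_X(\vec p)\wedge p_i)\vee(\neg\chi_X(\vec p)\wedge\rho_i)
\]
satisfy (a) and (b).

\emph{Chains with constants.} It is enough to find terms defining a retraction $r\colon A^n\to X$. For $x,y\in A^n$, let $\delta(x,y)$ be the $|A|$-th $\odot$-power of $\bigwedge_i(x_i\leftrightarrow y_i)$. It is idempotent, is symmetric in $x,y$, and equals $1$ exactly when $x=y$. Since $\odot$ and $\wedge$ agree on idempotents, we have $\delta(x,z)\ge\delta(x,y)\wedge\delta(y,z)$. Order $X$ linearly, and let $r(x)$ be the first $z\in X$ that maximises $\delta(x,z)$. This fixes the points of $X$.

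We claim that $\delta(r(x),r(y))\ge\delta(x,y)$. If $\delta(x,r(x))\ge\delta(x,y)$, then also $\delta(y,r(y))\ge\delta(y,r(x))\ge\delta(x,y)$, and the claim follows along $r(x),x,y,r(y)$. Otherwise $\delta(x,z)<\delta(x,y)$ for all $z\in X$. This forces $\delta(y,z)=\delta(x,z)$ for all $z\in X$, so $r(x)=r(y)$.

Consequently $\delta(x,y)\odot r_i(y)\le r_i(x)$, with equality for $y=x$. Hence
\[
r_i(x)=\bigvee_{y\in A^n}\delta(x,y)\odot r_i(y)
\]
is a term in $x$, and we take $\theta_i=r_i(\vec p)$.
\end{proof}

\subsection{Applications}

The two applications announced as new in \cite{HP} meet the corrected hypothesis. We discuss only that hypothesis, since the others are unchanged.

\begin{exa}[\textsf{Two-valued PDL with weighted relations}]
In \cite[Example~5.12]{HP} the relations are weighted, but formulas take values in the primal algebra $\mathbf 2$. So the two parts of Definition~\ref{def:onestep} are equivalent. \hfill $\blacksquare$
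\end{exa}

\begin{exa}[\textsf{Many-valued game logic}]
In \cite[Example~5.14]{HP}, $\F X$ consists of the monotone maps $N\colon A^X\to A$, the only lifting is evaluation, and $\Log$ has the axiom $\Diamond p\to\Diamond(p\vee q)$. By this axiom, a rank-1 homomorphism $H$ on $\Lambda(D)$ is monotone on $D$. It is therefore satisfied by
\[
N(\sigma)=\bigvee\{H(\Diamond\rho)\mid\rho\in D,\ \rho\le\sigma\}.
\]
So $\Log$ is hereditarily one-step complete for every finite $\A$. \hfill $\blacksquare$
\end{exa}

For many-valued PDL over finite \L ukasiewicz chains, which are semi-primal, or over finite chains with constants, Proposition~\ref{prop:printed}(2) applies whenever the underlying modal logic is complete and the printed hypotheses hold.

\section{Concluding remarks and future research}

The existence of a quasi-canonical model splits into a compactness property, which follows from the hypotheses of \cite{HP} as printed, and a finite solvability property, which in general does not. Our counterexample exploits an isomorphism between two distinct subalgebras of $\A$, which semi-primality and truth-constants both exclude. We have not determined all finite algebras for which the printed theorem holds. In particular, we leave open the case of non-linear algebras with truth-constants that are not primal.

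\end{document}
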